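\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\clo}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\algA}{\alg{A}}
\newcommand{\algS}{\alg{S}}
\newcommand{\ta}{\boldsymbol{a}}
\newcommand{\tb}{\boldsymbol{b}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lem}{\leq_{\mathrm{m}}}
\newcommand{\eqm}{\equiv_{\mathrm{m}}}
\DeclareMathOperator{\Polid}{Pol^{id}}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

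\title[A short classification of three-element Mal'cev clones]{A short classification of Mal'cev clones over a three-element set up to minor-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti, Kompatscher, Rossi, and Vucaj proved that the clones with a quasi Mal'cev operation on a three-element set form ten minor-equivalence classes, and determined their order. We give a short, self-contained proof of this theorem. It needs no relational bases, no commutator theory, no pp-constructions, and no earlier classification of clones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The clones on a two-element set were listed by Post~\cite{Post}. On three elements there are already continuum many~\cite{YM}, so one either restricts the clones under consideration or compares them by something coarser than inclusion. A classical restriction is to ask for a \emph{Mal'cev operation}, that is, an operation with $p(x,x,y)\approx p(y,x,x)\approx y$. Bulatov~\cite{Bulatov} found that exactly 1129 clones on $\{0,1,2\}$ contain one.

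A coarser comparison is given by the \emph{minion homomorphisms} of Barto, Opr\v{s}al, and Pinsker~\cite{BOP}, which correspond to pp-constructions between templates of constraint satisfaction problems. Two clones with minion homomorphisms in both directions are \emph{minor-equivalent}. The resulting poset is known for Boolean clones~\cite{BV} and for clones of self-dual operations on three elements~\cite{BVZ}. For arbitrary clones on three elements, its submaximal elements are known~\cite{VZ}; see~\cite{MS} for larger sets.

Fioravanti, Kompatscher, Rossi, and Vucaj~\cite[Theorem~8.2]{FKRV} proved that the clones on $\{0,1,2\}$ with a quasi Mal'cev operation form exactly ten classes. They also determined the order of these classes and gave minor conditions that separate them. Their proof, the only one we know of, first recovers Bulatov's relational bases from the theory of critical relations of Kearnes and Szendrei~\cite{KS}. It then analyses these bases with the help of four explicit pp-constructions. It also relies on the results of~\cite{BV}, \cite{BVZ}, and~\cite{VZ}, of which the first two rest on Post's lattice and on Zhuk's description of all clones of self-dual operations~\cite{Zhuk}.

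We prove the same theorem (Theorem~\ref{thm:main}) without any of these ingredients. To an idempotent three-element Mal'cev algebra $\algA$ we attach two evident upper bounds for its clone. One records the two-element subalgebras and quotients of $\algA$. The other records the automorphisms and the quotients, but ignores the subalgebras. Our main step, Theorem~\ref{thm:meet}, shows that the clone of $\algA$ is the meet of these bounds. The required minion homomorphism comes from a single rule: to evaluate $f$ at a tuple, identify the variables that receive equal values, discard those that have become inessential, and compute in the subalgebra generated by the remaining values. The algebras outside the scope of this rule are the affine one and certain non-simple ones, and for the latter we write down the necessary terms directly.

The ten representatives and the separating conditions are those of~\cite{FKRV}, and our verification of the separations follows that paper. What is new is Theorem~\ref{thm:meet}, the direct construction in Lemma~\ref{lem:parity}, and the resulting derivation of the classification. The auxiliary facts in Sections~\ref{sec:prelim} and~\ref{sec:malcev} are known. We credit them where they appear, and we prove all of them.

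\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:malcev} gives a criterion for an operation to be a term operation, from which Section~\ref{sec:meet} derives the meet formula. Simple algebras are classified in Section~\ref{sec:simple} and the others in Section~\ref{sec:nonsimple}. Section~\ref{sec:main} compares the ten classes and completes the proof, and Section~\ref{sec:future} comments on larger sets.

\section{Preliminaries}\label{sec:prelim}

We use only the basic language of universal algebra, as in~\cite{BS}.

\subsection*{Basic notation}
We write $[n]=\{1,\dots,n\}$ and $\ta=(a_1,\dots,a_n)$, and we apply maps to tuples coordinatewise. The clone of term operations of an algebra $\algA$ is $\Clo(\algA)$, and $\gen{\ta}$ is the subalgebra generated by the entries of $\ta$. A \emph{section} of $\algA$ is a quotient of a subalgebra; in particular, subalgebras count as sections. A congruence is \emph{non-trivial} if it is neither equality nor the full relation. In an idempotent algebra, all singletons and all congruence classes are subalgebras.

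\subsection{Minors and minion homomorphisms}
A \emph{minor} of an $n$-ary operation $f$ is an operation $f_\sigma(x_1,\dots,x_r)=f(x_{\sigma(1)},\dots,x_{\sigma(n)})$, where $\sigma\colon[n]\to[r]$. A \emph{minion homomorphism} is an arity-preserving map $\xi\colon\clo{C}\to\clo{C}'$ between clones with $\xi(f_\sigma)=\xi(f)_\sigma$ for all $f$ and $\sigma$. We write $\clo{C}\lem\clo{C}'$ if one exists, and $\clo{C}\eqm\clo{C}'$ if also $\clo{C}'\lem\clo{C}$. Inclusions are minion homomorphisms, and so is the natural map $\Clo(\algA)\to\Clo(\algS)$ for a section $\algS$. A \emph{minor condition} is a finite system of equations between minors of unknown operations. If it can be satisfied in $\clo{C}$, and $\clo{C}\lem\clo{C}'$, then it can be satisfied in $\clo{C}'$.

\begin{lemma}[\cite{BOP}]\label{lem:core}
Every clone $\clo{C}$ on a finite set $A$ is minor-equivalent to an idempotent clone on a subset of $A$.
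\end{lemma}
\begin{proof}
Choose a unary $e\in\clo{C}$ whose image $B$ is as small as possible. Then every unary member of $\clo{C}$ with values in $B$ permutes $B$. Passing to a power of $e$, we may assume $e|_B=\mathrm{id}$. Let $\clo{C}'$ consist of the idempotent operations on $B$ that are restrictions of members of $\clo{C}$. For $f\in\clo{C}$, let $u_f$ be the permutation $x\mapsto e(f(x,\dots,x))$ of $B$. It is the same for all minors of $f$, and its inverse is one of its powers. So $f\mapsto u_f^{-1}\circ e\circ f|_B$ is a minion homomorphism $\clo{C}\to\clo{C}'$. In the other direction, take $f|_B\mapsto f(e(x_1),\dots,e(x_n))$.
\end{proof}

\subsection{Important minor conditions}
We name the following conditions on an operation~$f$:
\begin{itemize}
\item \emph{quasi Mal'cev}: $f(x,x,y)\approx f(y,x,x)\approx f(y,y,y)$;
\item \emph{min}: $f(x,x,y)\approx f(x,y,x)\approx f(y,x,x)\approx f(y,y,y)$;
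\item \emph{maj}: $f(x,x,y)\approx f(x,y,x)\approx f(y,x,x)\approx f(x,x,x)$;
\item \emph{const}: $f(x)\approx f(y)$;
\item \emph{$n$-cyc}: $f(x_1,\dots,x_n)\approx f(x_2,\dots,x_n,x_1)$;
\item $\Sigma_1$: maj together with $f(x,y,z)\approx f(z,y,x)$;
\item $\Sigma_2$: $f$ is invariant under all permutations of its five variables, and
\[f(x,x,y,y,z)\approx f(x,y,y,z,z).\]
\end{itemize}
Idempotent solutions of the first three are \emph{Mal'cev}, \emph{minority}, and \emph{majority} operations. A minority or majority operation is specified by its values on injective triples.

\subsection{The ten clones}
On $\{0,1,2\}$, let $\varphi$ be the permutation $x\mapsto x+1 \bmod 3$, let $\psi_2$ be the transposition of $0$ and $1$, and let $\psi_2'$ be its restriction to $\{0,1\}$. We identify these maps with their graphs. Let $\mu_2$ be the equivalence relation with classes $\{0,1\}$ and $\{2\}$, let $\rho_2$ be its complement, and let
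\[T_2'=\{(x,y,z,x+y+z \bmod 2)\mid x,y,z\in\{0,1\}\}.\]
We write $\Polid(\Gamma)$ for the clone of idempotent operations on $\{0,1,2\}$ that preserve the relations in $\Gamma$.

\begin{definition}\label{def:clones}
Let $\clo{T}$ be the clone on a one-element set. Let $\clo{I}_2$ be the clone of all idempotent operations on $\{0,1\}$, and $\clo{C}_2$ the clone of those that commute with $\psi_2'$. For $k\in\{2,3\}$, let $\clo{Z}_k$ consist of the operations $\sum c_ix_i \bmod k$ on $\{0,\dots,k-1\}$ with $\sum c_i\equiv1 \pmod k$. Finally, let
\begin{gather*}
\clo{C}_3=\Polid(\varphi),\qquad \clo{D}=\Polid(\varphi,\psi_2'),\qquad \clo{L}_2=\Polid(\varphi,\psi_2,T_2'),\\
\clo{M}_1=\Polid(\psi_2,\mu_2),\qquad \clo{M}_0=\Polid(\psi_2,\rho_2).
\end{gather*}
\end{definition}

Since $\{0,1\}$ is a projection of $T_2'$, and $\mu_2=\rho_2\circ\rho_2$, we have the inclusions
\begin{equation}\label{eq:inclusions}
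\clo{Z}_2\subseteq\clo{C}_2\subseteq\clo{I}_2,\qquad
\clo{L}_2\subseteq\clo{D}\subseteq\clo{C}_3,\qquad
\clo{Z}_3\subseteq\clo{C}_3,\qquad
\clo{M}_0\subseteq\clo{M}_1.
\end{equation}
Let $g$ be the minority operation on $\{0,1,2\}$ that returns the first entry of an injective triple, and $q$ the majority operation that returns the middle entry. Both commute with all permutations, and
\begin{equation}\label{eq:gq}
g\in\clo{L}_2,\qquad q\in\clo{D},\qquad \clo{Z}_3\not\models\text{min},\qquad \clo{Z}_2\not\models\text{maj}.
\end{equation}
For the last two claims, note that the coefficients of a linear minority operation are all $1$, and those of a linear majority operation are all $0$. In neither case do they sum to $1$.

\begin{remark}
In~\cite{FKRV}, the definition of $\clo{L}_2$ is printed with $T_2=T_2'\cup\{(2,2,2,2)\}$ in place of $T_2'$. We read this as a misprint. A binary projection of $T_2$ is $\mu_2$, and no Mal'cev operation preserves both $\mu_2$ and $\varphi$, by Lemma~\ref{lem:basic}(3) below. With $T_2'$ one has $g\in\clo{L}_2$, as is used in~\cite[Lemma~8.1]{FKRV}.
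\end{remark}

\section{Mal'cev algebras and interpolation}\label{sec:malcev}

In Sections~\ref{sec:malcev}--\ref{sec:nonsimple}, \emph{all algebras are idempotent and have a Mal'cev term $p$}. We begin with three standard facts; the second is Fleischer's lemma~\cite{Fleischer}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Every reflexive subalgebra of $\alg{Q}^2$ is a congruence of $\alg{Q}$.
\item If $R\leq\alg{P}\times\alg{Q}$ projects onto both factors, then $R=\{(x,y)\mid h(x)=y/\theta\}$ for a congruence $\theta$ of $\alg{Q}$ and a surjective homomorphism $h\colon\alg{P}\to\alg{Q}/\theta$.
\item A three-element algebra has at most one non-trivial congruence.
\end{enumerate}
\end{lemma}
\begin{proof}
If a subalgebra $R$ of a product contains $(x,y)$, $(x,y')$, and $(x',y')$, then applying $p$ shows that it contains $(x',y)$. For reflexive $R$ this gives symmetry (take $x=y$ and $x'=y'$) and transitivity (take $x=y'$), proving (1). In (2), it shows that the sets $h(x)=\{y\mid (x,y)\in R\}$ are pairwise equal or disjoint. They are thus the classes of an equivalence relation $\theta$ on $Q$. As $R$ is a subalgebra, $\theta$ is a congruence and $h$ is a homomorphism. For (3), if $\{a,b\},\{c\}$ and $\{a\},\{b,c\}$ were the classes of two congruences, the first would force $p(a,b,c)=c$ and the second $p(a,b,c)=a$.
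\end{proof}

We call an algebra \emph{affine} if its clone is $\clo{Z}_2$ or $\clo{Z}_3$, up to renaming the elements. A three-element affine algebra has no two-element subalgebra, because of the term $2x+2y$, and so it is simple. The next lemma is a special case of a well-known characterization of affine algebras~\cite{Gumm}.

\begin{lemma}\label{lem:affine}
If $|S|\in\{2,3\}$ and $p\colon\algS^3\to\algS$ is a homomorphism, then $\algS$ is affine.
\end{lemma}
\begin{proof}
Fix $0\in S$ and put $x+y=p(x,0,y)$. Then $0$ is neutral, and $t(\ta+\tb)=t(\ta)+t(\tb)$ for every term operation $t$. For $t=p$ we obtain
\begin{gather*}
(x+y)+(z+w)=p(x,0,z)+p(y,0,w)=(x+z)+(y+w),\\
p(x,y,z)+y=p(x+y,y,z)=p(x,0,0)+p(y,y,z)=x+z.
\end{gather*}
By the first line, $+$ is commutative and associative. By the second, it is a group operation and $p(x,y,z)=x-y+z$. The group is cyclic of order $|S|$, so all term operations are linear. Conversely, $x-y+z$ generates every idempotent linear operation.
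\end{proof}

The following criterion takes the place of relational bases. Its proof combines the interpolation method of Baker and Pixley~\cite{BP} with an elementary instance of the fact that critical relations of arity at least three yield Abelian congruences~\cite{KS}. Case (2) belongs to the theory of para primal algebras~\cite{CK}.

\begin{proposition}\label{prop:interpolation}
Let $|A|\leq3$, and let $f\colon A^n\to A$ preserve all subalgebras of $\algA^2$. Then $f\in\Clo(\algA)$ in each of the following cases:
\begin{enumerate}
\item $\algA$ has no affine section;
\item $\algA$ is simple, and one term operation agrees with $f$ on all affine subalgebras of $\algA$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $f\notin\Clo(\algA)$, and let $X\subseteq A^n$ be a minimal set on which no term operation agrees with $f$. For any $\ta,\tb\in A^n$, the pair $(f(\ta),f(\tb))$ lies in the subalgebra generated by the pairs $(a_i,b_i)$. Hence $|X|\geq3$.

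Fix any $\ta\in X$, put $Y=X\setminus\{\ta\}$, and let $\alg{P}\leq\algA^Y$ consist of the restrictions to $Y$ of the $n$-ary term operations $t$. Apply Lemma~\ref{lem:basic}(2) to the subalgebra of $\alg{P}\times\gen{\ta}$ formed by the pairs $(t|_Y,t(\ta))$. This gives a surjective homomorphism $h$ from $\alg{P}$ to a quotient $\alg{Q}=\gen{\ta}/\theta$. By the choice of $X$ we have $f|_Y\in P$ and $f(\ta)\in\gen{\ta}$, and the elements
\[c=h(f|_Y)\qquad\text{and}\qquad c'=f(\ta)/\theta\]
are distinct.

Choose distinct $\tb_1,\tb_2\in Y$, and let $\eta_i$ be the congruence of $\alg{P}$ that relates functions agreeing outside $\tb_i$. By Lemma~\ref{lem:basic}(1), $h(\eta_i)$ is a congruence of $\alg{Q}$. It contains $(c,c')$, because some term operation agrees with $f$ on $X\setminus\{\tb_i\}$. So the class $S$ of $c$ modulo $h(\eta_1)\cap h(\eta_2)$ is a subalgebra of $\alg{Q}$ with at least two elements.

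We claim that $\algS$ is affine. Consider the subalgebra $W=\{(u,v,w)\mid u\mathrel{\eta_1}v\mathrel{\eta_2}w\}$ of $\alg{P}^3$. For $(u,v,w)\in W$, the function $p(u,v,w)$ agrees with $u$ at $\tb_1$ and with $w$ elsewhere. Hence $p$ restricts to a homomorphism on $W$, and therefore also on its image $h(W)\leq\alg{Q}^3$. For $x,y,z\in S$, this image contains $(x,y,y)$, $(y,y,y)$, and $(y,y,z)$. Applying $p$, we see that it contains $(x,y,z)$. Thus $S^3\subseteq h(W)$, and the claim follows from Lemma~\ref{lem:affine}.

In case (1) this is a contradiction. In case (2), $\gen{\ta}$ is $\algA$ or has two elements, so it is simple. Then $\theta$ is equality and $S=Q$, so $\gen{\ta}$ is affine. Since $\ta\in X$ was arbitrary, the term operation in (2) agrees with $f$ on $X$, which is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:two}
The clone of an algebra $\algS$ on $\{0,1\}$ is $\clo{Z}_2$, $\clo{C}_2$, or $\clo{I}_2$.
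\end{corollary}
\begin{proof}
By Lemma~\ref{lem:basic}(2), a subalgebra of $\algS^2$ is a product of two subsets or the graph of an automorphism. If $\algS$ is not affine, Proposition~\ref{prop:interpolation}(1) therefore shows that $\Clo(\algS)$ consists of all idempotent operations that commute with $\Aut(\algS)$.
\end{proof}

These three clones do not change when $0$ and $1$ are interchanged, so we may regard them as clones on any two-element set.

\section{A meet formula}\label{sec:meet}

From now on, $\algA$ has universe $A=\{0,1,2\}$.

\begin{definition}
Let $\clo{B}(\algA)$ be the least member of the chain $\clo{Z}_2\subseteq\clo{C}_2\subseteq\clo{I}_2$ that is the clone of a two-element section of $\algA$. If there is no such section, let $\clo{B}(\algA)=\clo{I}_2$.

Let $\clo{K}(\algA)$ be the clone of all operations on $A$, idempotent or not, that commute with $\Aut(\algA)$ and, if $\algA$ has a non-trivial congruence $\mu$, preserve $\mu$ and induce a term operation of~$\algA/\mu$.
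\end{definition}

Clearly $\Clo(\algA)\subseteq\clo{K}(\algA)$. We also have $\Clo(\algA)\lem\clo{B}(\algA)$. If there is no two-element section, this is witnessed by $f\mapsto r\circ f|_{\{0,1\}}$, for any retraction $r\colon A\to\{0,1\}$.

\begin{theorem}\label{thm:meet}
Assume that $\algA$ has no affine section, or that it is simple and not affine. Then every clone $\clo{F}$ satisfies
\[\clo{F}\lem\Clo(\algA)\quad\Longleftrightarrow\quad\clo{F}\lem\clo{B}(\algA)\ \text{ and }\ \clo{F}\lem\clo{K}(\algA).\]
\end{theorem}

As in the free structure construction of~\cite{BBKO}, we define a minion homomorphism through minors whose variables are indexed by $A$. An \emph{action} of $\clo{F}$ on a set $S$ is a minion homomorphism $f\mapsto f^S$ from $\clo{F}$ to the clone of all operations on $S$. A map $\pi\colon U\to S$ between sets with actions is \emph{equivariant} if $\pi(f^U(\ta))=f^S(\pi(\ta))$ for all $f$ and $\ta$.

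\begin{proof}
Only the implication from right to left remains to be shown. Let $\beta\colon\clo{F}\to\clo{B}(\algA)$ and $\kappa\colon\clo{F}\to\clo{K}(\algA)$ be minion homomorphisms.

\smallskip\noindent\textbf{Step 1}: \textit{An action on each section.}
Let $\clo{F}$ act on $A$ through $\kappa$, and trivially on one-element sections. Choose a representative of each isomorphism class of two-element sections, including $\algA/\mu$ if there is a non-trivial congruence $\mu$. Let $f$ act on $\algA/\mu$ as the operation induced by $\kappa(f)$, and on every other representative as $\beta(f)$. Transport these actions to all two-element sections along isomorphisms. They are actions by term operations, which commute with automorphisms. So the choice of isomorphisms is irrelevant, and all isomorphisms between two-element sections are equivariant. More generally:
\begin{itemize}
\item[($*$)] \textit{Every automorphism of $\algA$ is equivariant, and so is every homomorphism $\pi$ from a subalgebra of $\algA$ to a section with at most two elements.}
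\end{itemize}
The first part holds by the definition of $\clo{K}(\algA)$. A constant $\pi$ is equivariant because the action on its codomain is idempotent. Any other $\pi$ is an isomorphism of two-element sections, possibly preceded by the equivariant map $\algA\to\algA/\mu$.

The inclusions of subalgebras into $\algA$ need not be equivariant. The next step corrects this.

\smallskip\noindent\textbf{Step 2}: \textit{A new action on $A$.}
For an $n$-ary $f\in\clo{F}$ and $\ta\in A^n$, consider the minor $f_{\ta}(x_0,x_1,x_2)=f(x_{a_1},\dots,x_{a_n})$. It is not constant, since $\clo{F}\lem\clo{B}(\algA)$ and $\clo{B}(\algA)\not\models\text{const}$. Let $\tb=(b_1,\dots,b_k)$ list the indices of the variables on which $f_{\ta}$ depends. Deleting the other variables gives a minor $f'\in\clo{F}$ with
\begin{equation}\label{eq:reduce}
f(x_{a_1},\dots,x_{a_n})\approx f'(x_{b_1},\dots,x_{b_k}).
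\end{equation}
We define
\[\widehat f(\ta)=(f')^{\gen{\tb}}(\tb).\]
Reordering $\tb$ permutes the variables of $f'$ accordingly and does not change this value. So $\widehat f(\ta)$ depends only on $f_{\ta}$. Since $(f_\sigma)_{\ta}=f_{(a_{\sigma(1)},\dots,a_{\sigma(n)})}$ for $\sigma\colon[n]\to[r]$ and $\ta\in A^r$, the map $f\mapsto\widehat f$ preserves minors. It remains to prove that $\widehat f\in\Clo(\algA)$.

\smallskip\noindent\textbf{Step 3}: \textit{$\widehat f$ preserves all subalgebras of $\algA^2$.}
As $\widehat f(\ta)\in\gen{\tb}\subseteq\gen{\ta}$, it preserves the subalgebras of $\algA$. For $\alpha\in\Aut(\algA)$, renaming variables shows that $\alpha(\ta)$ gives rise to $\alpha(\tb)$ and the same $f'$. The restriction $\gen{\tb}\to\gen{\alpha(\tb)}$ of $\alpha$ is equivariant by ($*$), so $\widehat f$ commutes with $\alpha$. Next, let $\pi\colon\alg{U}\to\algS$ be a homomorphism from a subalgebra to a section with $|S|\leq2$. Applying ($*$) to $\pi|_{\gen{\tb}}$, and then~\eqref{eq:reduce} in the action on $S$, we get
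\begin{equation}\label{eq:equivariant}
\pi(\widehat f(\ta))=(f')^S(\pi(\tb))=f^S(\pi(\ta))\qquad\text{for all }\ta\in U^n.
\end{equation}
By Lemma~\ref{lem:basic}(2), a subalgebra of $\algA^2$ has the form $\{(x,y)\in U_1\times U_2\mid\pi_1(x)=\pi_2(y)\}$, where the $\pi_i$ are homomorphisms from subalgebras $\alg{U}_i$ onto a section $\algS$. If $|S|\leq2$, then $\widehat f$ preserves it by~\eqref{eq:equivariant}. If $|S|=3$, it is the graph of an automorphism, which $\widehat f$ also preserves.

\smallskip\noindent\textbf{Step 4}: \textit{$\widehat f$ is a term operation.}
If $\algA$ has no affine section, this follows from Proposition~\ref{prop:interpolation}(1). Otherwise $\algA$ is simple, its affine sections are two-element subalgebras, and $\clo{B}(\algA)=\clo{Z}_2$. By~\eqref{eq:equivariant} with $\pi=\mathrm{id}$, the restriction of $\widehat f$ to each of them is $\beta(f)$. On each of them $p$ is $x+y+z$, which generates $\clo{Z}_2$. So one term built from $p$ agrees with $\widehat f$ on all of them, and Proposition~\ref{prop:interpolation}(2) applies.
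\end{proof}

\section{Simple algebras}\label{sec:simple}

The second part of the following proposition replaces the use of~\cite{BVZ}.

\begin{proposition}\label{prop:simple}
Let $\algA$ be simple and not affine.
\begin{enumerate}
\item If $\varphi\notin\Aut(\algA)$, then $\Clo(\algA)\eqm\clo{B}(\algA)$.
\item If $\varphi\in\Aut(\algA)$, then $\Clo(\algA)$ is minor-equivalent to $\clo{L}_2$, $\clo{D}$, or $\clo{C}_3$, according as $\clo{B}(\algA)$ is $\clo{Z}_2$, $\clo{C}_2$, or $\clo{I}_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The group $\Aut(\algA)$ has order at most two, so it fixes some $c\in A$. Sending every operation to the constant operation with value $c$ shows that $\clo{B}(\algA)\lem\clo{K}(\algA)$. Now apply Theorem~\ref{thm:meet} to $\clo{F}=\clo{B}(\algA)$.

(2) For $f\in\clo{C}_3$, let $f^\circ(\ta)=f(-\ta)-f(\ta)$, computed modulo $3$; this is the odd part of $f$. Negating all arguments negates $f^\circ$, and adding $1$ to all arguments adds $-2=1$. So $f^\circ$ commutes with every permutation of $A$, and $f\mapsto f^\circ$ is a minion homomorphism $\clo{C}_3\to\clo{K}(\algA)$. Since $\Clo(\algA)\subseteq\clo{C}_3$, Theorem~\ref{thm:meet} gives
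\[\clo{F}\lem\Clo(\algA)\quad\Longleftrightarrow\quad\clo{F}\lem\clo{B}(\algA)\ \text{ and }\ \clo{F}\lem\clo{C}_3.\]
Thus, for algebras as in (2), the class of $\Clo(\algA)$ depends only on $\clo{B}(\algA)$.

The algebras with clones $\clo{L}_2$, $\clo{D}$, and $\clo{C}_3$ are of this kind. They have the minority term $g$, so they are Mal'cev and not affine, by~\eqref{eq:gq}. They are simple by Lemma~\ref{lem:basic}(3), as $\varphi$ fixes no non-trivial partition. To find $\clo{B}(\algA)$ it suffices to look at $\{0,1\}$, because $\varphi$ permutes the two-element subsets transitively. For $\clo{L}_2$, this is an affine subalgebra by Lemma~\ref{lem:affine}, since $T_2'$ is the graph of $g|_{\{0,1\}}$. For $\clo{D}$, it is a subalgebra with the automorphism $\psi_2'$ and the majority term $q$, so its clone is $\clo{C}_2$. For $\clo{C}_3\supseteq\clo{Z}_3$, it is not a subalgebra.
\end{proof}

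\section{Algebras with a non-trivial congruence}\label{sec:nonsimple}

If $\algA$ is not simple, we may rename its elements so that its unique non-trivial congruence is $\mu_2$. Then $\{0,1\}$ is a subalgebra and $\Aut(\algA)\subseteq\{\mathrm{id},\psi_2\}$.

The minion homomorphism in the next proof is that of~\cite[Lemma~7.1]{FKRV}, where its values are tested against a relational basis; compare also the generalized minorities of~\cite{VZ}. We build them from $p$ instead. The auxiliary term $m$ is adapted from Carbonnel's construction of a conservative minority operation~\cite{Carbonnel}.

\begin{lemma}\label{lem:parity}
If $\mu_2$ is a congruence of $\algA$, then $\clo{Z}_2\lem\Clo(\algA)$.
\end{lemma}
\begin{proof}
Put $m(x,y,z)=p(y,p(x,w,z),w)$, where $w=p(x,y,z)$. Then $m(x,x,z)=p(x,x,z)=z$ and $m(x,y,y)=p(y,y,x)=x$. In a two-element section, $p(x,y,x)$ is $x$ or $y$, and accordingly $m(x,y,x)$ is $p(y,x,x)=y$ or $p(y,y,y)=y$. So $m$ is a Mal'cev term that acts as $x+y+z \bmod 2$ both on $\{0,1\}$ and on $\algA/\mu_2$.

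Next, put $s(x,u,v)=m(m(u,v,x),x,v)$. For $(u,v)\in\mu_2$ we have
\begin{equation}\label{eq:switch}
s(x,u,v)=\begin{cases}u&\text{if }x\neq2,\\ v&\text{if }x=2.\end{cases}
\end{equation}
This is clear if $u=v$, so let $u,v\in\{0,1\}$. If $x\neq2$, the value is $u+v+x+x+v=u$. If $x=2$, then $m(u,v,2)=2$ since $m$ preserves $\mu_2$, and the value is $m(2,2,v)=v$.

For $\ta\in A^n$, let $\chi_c(\ta)\in\{0,1\}^n$ be the indicator vector of $\{i\mid a_i=c\}$. For $f\in\clo{Z}_2$, define
\[f^*(\ta)=\begin{cases}2&\text{if }f(\chi_2(\ta))=1,\\ f(\chi_1(\ta))&\text{otherwise.}\end{cases}\]
The map $f\mapsto f^*$ preserves minors. Every member of $\clo{Z}_2$ is a minor of some $f=x_1+\dots+x_n$ with $n$ odd, so it suffices to show $f^*\in\Clo(\algA)$ for such $f$.

Call $\chi_2(\ta)$ the \emph{pattern} of $\ta$, and let $\Pi\subseteq\{0,1\}^n$ be non-empty. We show by induction on $|\Pi|$ that there is a term operation $t_\Pi$ that agrees with $f^*$ modulo $\mu_2$ everywhere, and equals $f^*$ on all tuples with pattern in $\Pi$. The case $\Pi=\{0,1\}^n$ then proves the lemma.

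If $\Pi$ consists of one pattern, list $[n]$ as $i_1,\dots,i_n$ with the positions of the entries $2$ last, and let
\[t_\Pi=m(\cdots m(m(x_{i_1},x_{i_2},x_{i_3}),x_{i_4},x_{i_5})\cdots,x_{i_{n-1}},x_{i_n}).\]
Computing in $\algA/\mu_2$, we see that $t_\Pi$, like $f^*$, takes the value $2$ exactly when an odd number of arguments are $2$. If $\ta$ has the given pattern and this number is even, then $t_\Pi$ first adds up the entries from $\{0,1\}$, and the remaining steps $m(w,2,2)=w$ change nothing. So $t_\Pi(\ta)=f^*(\ta)$.

If $|\Pi|>1$, choose a coordinate $i$ in which two members of $\Pi$ differ, and split $\Pi$ into $\Pi_0$ and $\Pi_1$ according to this coordinate. By~\eqref{eq:switch}, we can take $t_\Pi=s(x_i,t_{\Pi_0},t_{\Pi_1})$.
\end{proof}

\begin{proposition}\label{prop:nonsimple}
Let $\mu_2$ be a congruence of $\algA$.
\begin{enumerate}
\item If $\algA$ has an affine section, or if $\psi_2\notin\Aut(\algA)$, then $\Clo(\algA)\eqm\clo{B}(\algA)$.
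\item Otherwise, $\Clo(\algA)$ is minor-equivalent to $\clo{M}_0$ or $\clo{M}_1$, according as $\Clo(\algA/\mu_2)$ is $\clo{C}_2$ or $\clo{I}_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) An affine section must have two elements, as $\algA$ is not simple. If there is one, then $\clo{B}(\algA)=\clo{Z}_2$ and Lemma~\ref{lem:parity} applies. If there is none, then $\Aut(\algA)$ is trivial by assumption. Let $\pi\colon A\to A/\mu_2$ be the quotient map and $\iota$ a right inverse of it. Then $f\mapsto\iota(f(\pi(x_1),\dots,\pi(x_n)))$ shows that $\clo{B}(\algA)\subseteq\Clo(\algA/\mu_2)\lem\clo{K}(\algA)$. Apply Theorem~\ref{thm:meet} to $\clo{F}=\clo{B}(\algA)$.

(2) Here $\clo{B}(\algA)=\clo{C}_2$, since $\{0,1\}$ has the automorphism $\psi_2'$. Let $\clo{F}$ be the clone of idempotent members of $\clo{K}(\algA)$, so that $\Clo(\algA)\subseteq\clo{F}\subseteq\clo{K}(\algA)$. Restriction to $\{0,1\}$ gives $\clo{F}\lem\clo{C}_2$, and hence $\clo{F}\eqm\Clo(\algA)$ by Theorem~\ref{thm:meet}. An operation that preserves $\mu_2$ preserves $\rho_2$ exactly when the induced operation commutes with the transposition of the two classes. So $\clo{F}$ is $\clo{M}_0$ in the first case and $\clo{M}_1$ in the second.
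\end{proof}

\section{Main result}\label{sec:main}

It remains to compare the ten clones. Each separating condition has to be tested in only two or three of them.

\begin{lemma}\label{lem:separations}
The conditions hold and fail as follows:
\[
\begin{array}{l|ccccccc}
&\mathrm{const}&2\text{-}\mathrm{cyc}&3\text{-}\mathrm{cyc}&\mathrm{min}&\mathrm{maj}&\Sigma_1&\Sigma_2\\\hline
\text{holds in}&\clo{T}&\clo{Z}_3&\clo{Z}_2&\clo{L}_2&\clo{M}_0,\ \clo{D}&\clo{D}&\clo{M}_1\\
\text{fails in}&\clo{I}_2&\clo{C}_2&\clo{C}_3&\clo{Z}_3&\clo{Z}_2&\clo{M}_1&\clo{M}_0
\end{array}
\]
\end{lemma}
\begin{proof}
The first column is clear. The operations $2x+2y\in\clo{Z}_3$ and $x+y+z\in\clo{Z}_2$ are cyclic. For a cyclic $f$ in $\clo{C}_2$ or $\clo{C}_3$, the value $f(0,1)$ or $f(0,1,2)$ would be a fixed point of $\psi_2'$ or $\varphi$, respectively.

The columns min and maj follow from~\eqref{eq:gq}, except for $\clo{M}_0$. This clone contains the majority operation that maps an injective triple to its first entry other than $2$. Indeed, that operation commutes with $\psi_2$ and induces the majority operation modulo $\mu_2$.

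The operation $q\in\clo{D}$ satisfies $\Sigma_1$. If $f\in\clo{M}_1$ did, then $f(0,2,1)=f(1,2,0)$ would be fixed by $\psi_2$, and so equal to $2$. But it is $\mu_2$-related to $f(0,2,0)=0$.

Consider the $5$-ary operation that returns $2$ if some argument is $2$, and the more frequent value otherwise. It lies in $\clo{M}_1$ and satisfies $\Sigma_2$, since on $\{0,1\}$ both sides of the identity equal the majority of $x,y,z$. If $f\in\clo{M}_0$ satisfied $\Sigma_2$, then
\[f(0,0,2,2,1)=f(0,2,2,1,1)=f(1,1,2,2,0)\quad\text{and}\quad f(2,2,0,1,2)=f(2,2,1,0,2)\]
would both be fixed by $\psi_2$, and so equal to $2$. But $(0,0,2,2,1)$ and $(2,2,0,1,2)$ are $\rho_2$-related in every coordinate, while $(2,2)\notin\rho_2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=1.05]
\node (P) at (1.25,-1) {$\clo{P}$};
\node (L2) at (0,0) {$\clo{L}_2$};
\node (Z3) at (2.5,0) {$\clo{Z}_3$};
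\node (Z2) at (-1.5,1) {$\clo{Z}_2$};
\node (M0) at (-1.5,2) {$\clo{M}_0$};
\node (M1) at (-1.5,3) {$\clo{M}_1$};
\node (D) at (1,2) {$\clo{D}$};
\node (C2) at (0,4) {$\clo{C}_2$};
\node (C3) at (2.5,4) {$\clo{C}_3$};
\node (I2) at (1.25,5) {$\clo{I}_2$};
\node (T) at (1.25,6) {$\clo{T}$};
\draw (L2)--(Z2)--(M0)--(M1)--(C2)--(I2)--(T);
\draw (L2)--(D)--(C2);
\draw (D)--(C3)--(I2);
\draw (Z3)--(C3);
\draw[dashed] (L2)--(P)--(Z3);
\end{tikzpicture}
\caption{The ten classes. The clone $\clo{P}$ of projections on $\{0,1,2\}$ maps to every clone and has no quasi Mal'cev operation, so it lies strictly below them.}
\label{fig:hasse}
\end{figure}

\begin{figure}[ht]
\centering\small
\begin{tabular}{c|ccccccccc}
&$\clo{Z}_3$&$\clo{L}_2$&$\clo{Z}_2$&$\clo{M}_0$&$\clo{M}_1$&$\clo{D}$&$\clo{C}_2$&$\clo{C}_3$&$\clo{I}_2$\\\hline
$\clo{Z}_3$& &2-cyc&2-cyc&2-cyc&2-cyc&2-cyc&2-cyc& & \\
$\clo{L}_2$&min& & & & & & & & \\
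$\clo{Z}_2$&min&3-cyc& & & &3-cyc& &3-cyc& \\
$\clo{M}_0$&min&3-cyc&maj& & &3-cyc& &3-cyc& \\
$\clo{M}_1$&min&3-cyc&maj&$\Sigma_2$& &3-cyc& &3-cyc& \\
$\clo{D}$&min&maj&maj&$\Sigma_1$&$\Sigma_1$& & & & \\
$\clo{C}_2$&min&3-cyc&maj&$\Sigma_1$&$\Sigma_1$&3-cyc& &3-cyc& \\
$\clo{C}_3$&min&maj&maj&2-cyc&2-cyc&2-cyc&2-cyc& & \\
$\clo{I}_2$&min&3-cyc&maj&2-cyc&2-cyc&2-cyc&2-cyc&3-cyc& \\
$\clo{T}$&min&3-cyc&maj&2-cyc&2-cyc&2-cyc&2-cyc&3-cyc&const
\end{tabular}
\caption{The separating conditions of~\cite{FKRV}. Each entry holds in the clone of its row and fails in the clone of its column.}
\label{fig:table}
\end{figure}

\begin{theorem}[{\cite[Theorem~8.2]{FKRV}}]\label{thm:main}
Every clone with a quasi Mal'cev operation on a three-element set is minor-equivalent to exactly one of
\[\clo{Z}_3,\ \clo{L}_2,\ \clo{Z}_2,\ \clo{M}_0,\ \clo{M}_1,\ \clo{C}_2,\ \clo{D},\ \clo{C}_3,\ \clo{I}_2,\ \clo{T},\]
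and all ten classes occur. They are ordered as in Figure~\ref{fig:hasse} and separated by the minor conditions in Figure~\ref{fig:table}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:core}, the given clone is minor-equivalent to $\Clo(\algA)$ for an idempotent algebra $\algA$ with at most three elements. This algebra has a quasi Mal'cev term, which is a Mal'cev term by idempotence. If $|A|\leq2$, then $\Clo(\algA)$ is $\clo{T}$, $\clo{Z}_2$, $\clo{C}_2$, or $\clo{I}_2$, by Corollary~\ref{cor:two}. If $|A|=3$, then either $\Clo(\algA)=\clo{Z}_3$, or one of Propositions~\ref{prop:simple} and~\ref{prop:nonsimple} applies. So the list is complete.

Next we check the solid edges of Figure~\ref{fig:hasse}. Five of them are inclusions from~\eqref{eq:inclusions}, and $\clo{I}_2\lem\clo{T}$ is trivial. Restriction to $\{0,1\}$ gives $\clo{M}_1\lem\clo{C}_2$ and $\clo{D}\lem\clo{C}_2$. Restriction followed by a retraction onto $\{0,1\}$ gives $\clo{C}_3\lem\clo{I}_2$. Finally, the minority operation with value $2$ on all injective triples commutes with $\psi_2$ and induces the minority operation modulo $\mu_2$. So $\clo{M}_0$ is a Mal'cev clone, and $\clo{Z}_2\lem\clo{M}_0$ by Lemma~\ref{lem:parity}.

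Along these edges, the satisfaction of a minor condition passes upwards and its failure passes downwards. Lemma~\ref{lem:separations} therefore yields every entry of Figure~\ref{fig:table}. There is an entry for each pair whose first member does not lie below or at the second in Figure~\ref{fig:hasse}. Hence no further inequalities hold, and the ten classes are distinct.

Each of the ten clones lies above $\clo{L}_2$ or $\clo{Z}_3$, and so has a quasi Mal'cev operation. Four of them are defined on a proper subset $B$ of $\{0,1,2\}$. Such a clone $\clo{C}$ is minor-equivalent to the clone of all operations on $\{0,1,2\}$ that preserve $B$ and restrict to a member of $\clo{C}$: use restriction in one direction, and precomposition with a retraction onto $B$ in the other. Thus all ten classes occur on three elements.
\end{proof}

\section{Concluding Remarks and Future Directions}\label{sec:future}

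Our argument concerns minor-equivalence only. It does not produce the relational bases of~\cite{Bulatov,FKRV}, which describe the individual clones. It does show that the class of an idempotent, non-affine, three-element Mal'cev algebra can be read off from its automorphisms, its congruences, and the clones of its two-element sections.

The size of the set matters in Step~3 of the proof of Theorem~\ref{thm:meet}. There we use that a homomorphism to a two-element section is either constant or surjective on each subalgebra. For larger sections this fails, and subalgebras can interact with quotients in more complicated ways; see~\cite{BM} for minion homomorphisms that deal with this for conservative Mal'cev algebras. The classification of the clones with both a Mal'cev and a majority operation on arbitrary finite sets is proposed in~\cite{FKRV}, and the following question could be a first step.

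\begin{problem}
Is there an analogue of Theorem~\ref{thm:meet} for all finite idempotent algebras with a Mal'cev term and a majority term?
\end{problem}

\end{document}
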